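\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf A pathwise construction of dissipative martingale solutions to the stochastic variational wave equation}
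\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guelmame and Vovelle proved that the periodic variational wave equation with additive noise has global dissipative martingale solutions. We give a short proof of their theorem. The equation is approximated by adding a friction term, and strong compactness is obtained, for each path of the noise, from Helly's theorem and Gr\"onwall's lemma along characteristics.
\end{abstract}

\medskip
{\bf AMS Classification:} 35R60, 60H15, 35L70, 35D30

\medskip
{\bf Key words:} Variational wave equation, additive noise, dissipative solutions, characteristics, Helly's theorem.

\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem for
\begin{equation}\label{SVW}
\mathrm{d}u_t-c(u)\,(c(u)\,u_x)_x\ud t=\Phi\ud W,\qquad u(0)=u_0,\quad u_t(0)=v_0,
\end{equation}
on the torus $\T=\R/\mathbb{Z}$, where $W$ is a cylindrical Wiener process and the data have finite energy. The main theorem of Guelmame and Vovelle \cite[Theorem~2.5]{GV} provides global martingale solutions that satisfy an energy inequality, a one-sided entropy inequality and a weighted $L^p$ estimate for $p<3$. Our purpose is to prove this theorem, under the same hypotheses, by more elementary means.

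Without noise, \eqref{SVW} is a model for nematic liquid crystals \cite{HS}, and its smooth solutions can blow up \cite{GHZ}. On the real line, conservative solutions exist globally and are unique \cite{BZ,BCZ}. Dissipative solutions were constructed by Zhang and Zheng \cite{ZZ03,ZZ05} with Young measures. For $c'>0$, Bressan and Huang \cite{BH} gave a second construction. They take the two families of characteristics as coordinates, and solve the resulting discontinuous semilinear system by the Kolmogorov--Riesz theorem.

With noise, the only proof of the theorem that we know is that of \cite{GV}, which is used again in \cite{GV2} for a damped equation. (A viscous equation with transport noise is treated in \cite{Pang}.) That proof follows Zhang and Zheng. The equations for the Riemann invariants $R,S=u_t\mp c(u)u_x$ are truncated, and non-local corrections are added to keep $u$ periodic. The Skorokhod--Jakubowski theorem yields a random Young measure. This measure is reduced to a Dirac mass by a stochastic div-curl argument and two DiPerna--Lions renormalizations.

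The present proof needs none of these steps. It rests on three observations.
\begin{enumerate}
\item A friction that acts only on large positive velocities prevents blow-up. The approximate problem is then an ordinary wave equation, with no correction terms.
\item Along a forward characteristic, $R$ solves a Riccati equation forced by $S^2$. The time integral of this forcing is essentially the flux of energy across the characteristic. By the energy balance, this flux has bounded variation \emph{with respect to the label of the characteristic}. Helly's theorem makes the integrated forcings converge, and Gr\"onwall's lemma then makes $R$ converge strongly. The limit of the forcing never has to be identified.
\item The whole analysis can be done for one fixed path of the noise. A martingale solution is then any weak limit of the joint laws of the noise and the approximate solutions.
\end{enumerate}
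Since compactness holds at every time, we obtain the energy inequality and the right-continuity at every time, where \cite{GV} has almost every time.

Several ingredients are borrowed. The subtraction of the noise, the bound on $S^2$ along forward characteristics, the Riccati comparison behind the entropy inequality and the truncated squares are all in \cite{GV}, and have deterministic origins in \cite{GHZ,ZZ03,ZZ05}. Our friction is a variant of the cut-off of Zhang and Zheng. The weight $c^{-1/2}$, which shortens the $L^p$ estimate, appears in \cite{GV} in the inequality for the defect measure. Lemma~\ref{lem:jac} is an analogue of the a priori bounds on the variables $p,q$ of \cite{BZ}. The closest precedent for obtaining compactness by comparing ordinary differential equations along characteristics is \cite{BH}. Lemma~\ref{lem:young} is Young's argument \cite{Young} in the non-linear form of \cite{CG}. Lemma~\ref{lem:support} is a case of a known support theorem (see \cite{Balder}), and building weak solutions on a product space with a fixed marginal goes back to \cite{JM}. We prove all of these ingredients below, and quote only textbook results.

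Section~\ref{sec:main} contains the statements. The approximate equation is studied in Section~\ref{sec:approx} and its limit in Section~\ref{sec:limit}. Both sections are deterministic. Probability enters in Section~\ref{sec:mart}.

\section{The equations and main results}\label{sec:main}

\subsection{The stochastic variational wave equation}

We keep the setting of \cite{GV}. Write $W=\sum_k g_k\beta_k$, where $(g_k)$ is an orthonormal basis of a Hilbert space $\mathfrak U$ and the $\beta_k$ are independent Brownian motions. The functions $\sigma_k=\Phi g_k$ satisfy
\begin{equation}\label{Hq}
q_0:=\sum_k\|\sigma_k\|_{W^{1,\infty}(\T)}^2<\infty,
\end{equation}
and we set $q=\sum_k\sigma_k^2$. The speed $c\in C^\infty(\R)$ and the data satisfy
\begin{gather}
0<c_1\le c\le c_2,\qquad 0\le c'\le c_3,\label{Hc}\\
u_0\in H^1(\T),\qquad v_0\in L^2(\T),\qquad \inf_{x\in\T}c'(u_0(x))>0.\label{H0}
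\end{gather}
Let $a=c'/(4c)$, so that $0\le a\le A:=c_3/(4c_1)$. We often write $c,a$ for $c(u),a(u)$. The subscripts $t,x,y$ denote partial derivatives, $\dual{\cdot}{\cdot}$ is the scalar product of $L^2(\T)$, and $\xi^\pm=\max(\pm\xi,0)$.

\subsection{The approximate equation}

Let $\cX=C([0,\infty)\times\T)$, a Polish space for locally uniform convergence. The paths of $\Phi W$ will lie in the set $\cZ$ of all $Z\in\cX$ such that $Z(0)=0$ and
\[
K_T(Z):=\sup_{0\le s<t\le T}\frac{\|Z(t)-Z(s)\|_{W^{1,4}(\T)}}{(t-s)^{1/3}}<\infty\qquad\text{for all }T>0.
\]
Let $\varrho_n=n\varrho(n\,\cdot)$, where $\varrho$ is a smooth probability density supported in $(0,1)$. Given $Z\in\cZ$, extended by $0$ to $t<0$, let $Z^n$ be its convolution with $\varrho_n(t)\varrho_n(x)$. The restriction of $Z^n$ to $[0,T]$ depends only on that of $Z$, and
\[
Z^n(0)=0,\qquad K_T(Z^n)\le K_T(Z),\qquad Z^n\to Z\ \text{ in }C([0,T];W^{1,4}(\T)).
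\]
Fix $\chi\in C^\infty(\R)$ with $0\le\chi(\xi)\le A(\xi^+)^2$ for all $\xi$, and $\chi(\xi)=A\xi^2$ for $\xi\ge1$. The approximate problem is
\begin{equation}\label{approx}
\begin{gathered}
u^n_{tt}-c(u^n)\,(c(u^n)\,u^n_x)_x+\chi\big(2u^n_t-2Z^n-n\big)=Z^n_t,\\
u^n(0)=u_0*\varrho_n,\qquad u^n_t(0)=v_0*\varrho_n .
\end{gathered}
\end{equation}

\subsection{Global existence}

\begin{definition}[Weak martingale solution, {\cite[Definition~2.4]{GV}}]\label{def:sol}
A weak martingale solution of \eqref{SVW} consists of a stochastic basis $(\tilde\Omega,\tilde{\mathcal F},\tilde\Pro,(\tilde{\mathcal F}_t),\tilde W)$ and an adapted $H^1(\T)$-valued process $u$ such that $u_t,u_x\in L^2(\tilde\Omega;L^\infty(0,T;L^2(\T)))$ for all $T$ and, almost surely:
\begin{enumerate}
\item $u_t$ and $u_x$ are weakly continuous in time with values in $L^2(\T)$;
\item $u(0)=u_0$ and, with $Z=\Phi\tilde W$, for all $\varphi\in C^1(\T)$ and $t\ge0$,
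\begin{equation}\label{weak}
\dual{u_t(t)-Z(t)}{\varphi}=\dual{v_0}{\varphi}-\int_0^t\dual{c(u)u_x}{(c(u)\varphi)_x}\ud s;
\end{equation}
\item for almost every $t_1\ge0$ and every $t_2\ge t_1$,
\begin{equation}\label{dissip}
\Big[\int_\T\big(u_t^2+c(u)^2u_x^2\big)\ud x\Big]_{t_1}^{t_2}\le\|q\|_{L^1}(t_2-t_1)+2\int_{t_1}^{t_2}\dual{u_t}{\Phi\ud\tilde W};
\end{equation}
\item $u_t$ and $u_x$ are strongly right-continuous in $L^2(\T)$ at almost every $t_0\ge0$.
\end{enumerate}
\end{definition}

\begin{thm}[Global existence of weak martingale solutions]\label{thm:main}
Under \eqref{Hq}--\eqref{H0}, the problem \eqref{SVW} has a weak martingale solution such that, for all $T>0$,
\begin{align}
\tilde\E\int_0^T\!\!\int_\T c'(u)\big(|u_t|^p+|u_x|^p\big)\ud x\ud t&\le C(p,T),&&1\le p<3,\label{L3}\\
\tilde\E\,\big\|[u_t\pm c(u)u_x]^-(t)\big\|_{L^\infty}^p&\le C(p,T)\,(1+t^{-p}),&&1\le p<\infty,\quad 0<t\le T.\label{entropy}
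\end{align}
Moreover, properties 3 and 4 hold for every $t_1\ge0$ and every $t_0\ge0$.
\end{thm}

This is \cite[Theorem~2.5]{GV}, with two small additions: the last sentence, and the range $p>2$ in \eqref{entropy}. We deduce it from a deterministic statement.

\begin{thm}[Pathwise existence]\label{thm:path}
Assume \eqref{Hc} and \eqref{H0}. For each $T>0$ there is a constant $C$ such that the following holds for all $Z\in\cZ$, with $M=\exp(C(1+K_T(Z)))$.
\begin{enumerate}
\item[(i)] The problem \eqref{approx} has a unique global smooth solution $u^n=u^n[Z]$, and its norm in $C^{1/2}([0,T]\times\T)$ is at most $M$. The restriction of $u^n$ to $[0,T]\times\T$ is a continuous function of the restriction of $Z$, for the uniform norms.
\item[(ii)] Let $u$ be a cluster point of $(u^n)$ in $\cX$. Then $u_t,u_x$ are weakly continuous and strongly right-continuous from $[0,\infty)$ to $L^2(\T)$, $u(0)=u_0$, and \eqref{weak} holds. The energy $\cE=2\int_\T\big((u_t-Z)^2+c(u)^2u_x^2\big)\ud x$ is at most $M$ on $[0,T]$, and
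\begin{gather}
\cE(t_2)\le\cE(t_1)+4\int_{t_1}^{t_2}\dual{c(u)u_x}{(c(u)Z)_x}\ud s,\qquad 0\le t_1\le t_2,\label{pdissip}\\
\int_0^T\!\!\int_\T c'(u)\big(|u_t|^p+|u_x|^p\big)\ud x\ud t\le C(p)\,M,\qquad 1\le p<3,\label{pL3}\\
\big\|[u_t\pm c(u)u_x]^-(t)\big\|_{L^\infty}\le C/t+M,\qquad 0<t\le T.\label{pentropy}
\end{gather}
\end{enumerate}
\end{thm}

\section{Global-in-time regular solutions to the approximate equation}\label{sec:approx}

In this section $n$ is fixed, and we write $u,Z$ for $u^n,Z^n$. Set
\[
R=u_t-cu_x,\quad S=u_t+cu_x,\quad P=R-Z,\quad Q=S-Z,\quad f=\chi(P+Q-n).
\]
Then $c(u)_x=2a(S-R)$, and \eqref{approx} becomes
\begin{equation}\label{system}
u_t=\frac{R+S}2,\qquad
\begin{aligned}
R_t+cR_x&=a(R^2-S^2)-f+Z_t,\\
S_t-cS_x&=a(S^2-R^2)-f+Z_t.
\end{aligned}
\end{equation}
Conversely, for a smooth solution $(u,R,S)$ of \eqref{system}, the function $D=2cu_x-(S-R)$ satisfies $D_t=2a(R+S)D$. With our data $D(0)=0$, so $D=0$ and $u$ solves \eqref{approx}. This works because the two transport equations contain the same friction.

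We use the classical local theory of symmetric hyperbolic systems \cite[Chapter~16, \S1]{Taylor}. A system $U_t+B(U)U_x=G(t,x,U)$ on $\T$, with $B$ symmetric and $B$, $G$, $U(0)$ smooth, has a unique maximal smooth solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\|U(t)\|_{C^1(\T)}$ is unbounded. This applies to \eqref{system}, with $B=\operatorname{diag}(0,c,-c)$.

\paragraph{Notations.} Fix $T>0$. Until $T^*=\infty$ is proved, times range over $[0,T]\cap[0,T^*)$. Let $K$ be an upper bound for $K_T(Z^n)$; unless stated otherwise, it is the seminorm $K_T$ of the unregularized path. The letter $C$ denotes constants that depend only on $T,c,u_0,v_0$, and $M$ denotes numbers of the form $\exp(C(1+K))$. Both may change from line to line. The reflection $x\mapsto-x$ exchanges $R$ and $S$, so each result on $R$ has a counterpart for $S$.

\subsection{Energy estimates}

The equations for $P$ and $Q$ are
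\[
P_t+cP_x=a(P^2-Q^2)-f-(cZ)_x,\qquad Q_t-cQ_x=a(Q^2-P^2)-f+(cZ)_x.
\]
Hence, for $h\in C^1(\R)$,
\begin{multline}\label{hbalance}
\big(h(P)+h(Q)\big)_t+\big(c\,h(P)-c\,h(Q)\big)_x\\
=aB_h-\big(h'(P)-h'(Q)\big)(cZ)_x-\big(h'(P)+h'(Q)\big)f,
\end{multline}
where
\[
B_h=(P-Q)\Big[(P+Q)\big(h'(P)-h'(Q)\big)-2\big(h(P)-h(Q)\big)\Big].
\]
For $h(\xi)=\xi^2$ we have $B_h=0$. With $e=P^2+Q^2$ and $j=c\,(P^2-Q^2)$, this gives
\begin{equation}\label{balance}
e_t+j_x=\Sigma:=-2(P-Q)(cZ)_x-2(P+Q)f.
\end{equation}

\begin{pro}[Energy estimate]\label{pro:energy}
The energy $\cE=\int_\T e\ud x$ satisfies
\begin{equation}\label{energy}
1+\cE(t)\le(1+\cE(0))\exp(CKt)\le M.
\end{equation}
Moreover $\iint|\Sigma|\ud x\ud t\le M$, $\iint f\ud x\ud t\le M/n$ and $\|u\|_{C^{1/2}_{t,x}}\le M$.
\end{pro}

\begin{proof}
Since $|(cZ)_x|\le C(|Z||P-Q|+|Z_x|)$, the first term of $\Sigma$ has norm at most $CK(1+\cE)$ in $L^1(\T)$. In the second term, $(P+Q)f\ge nf\ge0$. Integrating \eqref{balance} over $\T$ and applying Gr\"onwall's lemma gives \eqref{energy}, and then $\iint(P+Q)f\le M$. The bounds on $\Sigma$ and $f$ follow. Finally $\|u(t)\|_{H^1}+\|u_t(t)\|_{L^2}\le M$. The H\"older bound follows from $H^1\subset C^{1/2}$ and from $\|v\|_{L^\infty}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ with $v=u(t)-u(s)$.
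\end{proof}

We regard functions on $\T$ as periodic functions on $\R$. The forward characteristics are defined by $X_t=c(u(t,X))$, $X(0,y)=y$. They satisfy $X_y>0$ and $X(t,y+1)=X(t,y)+1$. The flux of energy across the characteristic with label $y$ is
\[
F(t,y)=\int_0^t(ce-j)(s,X(s,y))\ud s=\int_0^t(2cQ^2)(s,X(s,y))\ud s .
\]
It is non-decreasing in $t$ and periodic in $y$. The second estimate below is our source of compactness.

\begin{pro}[Flux across the characteristics]\label{pro:flux}
We have
\[
0\le F(t,y)\le M,\qquad\int_0^1|F_y(t,y)|\ud y\le M.
\]
In particular $\int_0^tS^2(s,X(s,y))\ud s\le M$.
\end{pro}

\begin{proof}
For $b\in\R$, differentiate $\int_b^{X(s,y)}e\ud x$ in time and use \eqref{balance} to obtain
\[
F(t,y)=\Big[\int_b^{X(s,y)}e(s,x)\ud x\Big]_{s=0}^{s=t}-\int_0^tj(s,b)\ud s-\int_0^t\!\!\int_b^{X(s,y)}\Sigma\ud x\ud s .
\]
For $y\in[0,1]$, average over $b\in[0,1]$. Since $|j|\le c_2e$ and $|X-b|\le1+c_2T$, Proposition~\ref{pro:energy} gives $F\le M$. Differentiating the same identity in $y$, and changing variables by $x=X(s,y)$, gives
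\[
\int_0^1|F_y|\ud y\le\cE(t)+\cE(0)+\iint|\Sigma|\ud x\ud s\le M.\qedhere
\]
\end{proof}

\subsection{The noise along the characteristics}

\begin{lem}[Young's estimate]\label{lem:young}
Let $t\le T$ and let $\gamma\colon[0,t]\to\R$ be $c_2$-Lipschitz. With $t_i=i2^{-k}t$, set
\[
N(t)=\int_0^tZ_t(s,\gamma(s))\ud s,\qquad N_k(t)=\sum_{0\le i<2^k}\big[Z(t_{i+1},\gamma(t_i))-Z(t_i,\gamma(t_i))\big].
\]
Then $|N(t)-N_k(t)|\le CK2^{-k/12}$ and $|N(t)|\le CK$.
\end{lem}

\begin{proof}
Let $s_i$ be the midpoint of $[t_i,t_{i+1}]$ and let $\delta_i=Z(t_{i+1},\cdot)-Z(s_i,\cdot)$. Since $W^{1,4}(\T)\subset C^{3/4}(\T)$,
\[
|N_{k+1}-N_k|=\Big|\sum_i\big[\delta_i(\gamma(s_i))-\delta_i(\gamma(t_i))\big]\Big|\le CK\,2^k\,2^{-k/3}\,2^{-3k/4}=CK2^{-k/12}.
\]
Also $|N_0|\le CK$, and $N_k\to N$ because $Z$ is smooth. Summing over $k$ gives both bounds.
\end{proof}

\begin{remark}
In \cite[Section~4.4]{GV} the noise is controlled through its $W^{1,\infty}$ norm. We use Lemma~\ref{lem:young} because \eqref{Hq} alone does not make $\Phi W(t)$ Lipschitz. For $\sigma_k=k^{-1}2^{-k}\sin(2^{k+1}\pi x)$ and $t>0$, the derivative of $\Phi W(t)$ is a lacunary series whose coefficients are almost surely not absolutely summable. It is unbounded by Sidon's theorem.
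\end{remark}

\subsection{One-sided entropy estimates}\label{sec:onesided}

Fix $y$, evaluate all functions along $\gamma=X(\cdot,y)$, and denote the time derivative by a dot. With $N$ as in Lemma~\ref{lem:young} and $r=R-N$, we have
\begin{equation}\label{riccati}
\dot u=S,\qquad\dot r=aR^2-aS^2-f .
\end{equation}
Where $r\le0$, we have $P+Q=r+N+S-2Z\le|S|+CK$. Therefore
\begin{equation}\label{fneg}
f\le C(K^2+S^2)\qquad\text{where }r\le0 .
\end{equation}

\begin{pro}[Lower bounds]\label{pro:lower}
Along the characteristic with label $y$,
\begin{equation}\label{lower}
R^-(t)\le M+\min\big\{R(0,y)^-,\ C/t\big\}.
\end{equation}
\end{pro}

\begin{proof}
By \eqref{fneg} and $R^2\ge r^2/2-N^2$, we have $\dot r\ge ar^2/2-\ell$ where $r\le0$, with $\ell=C(K^2+S^2)$. Proposition~\ref{pro:flux} gives $\int_0^t\ell\le M$. The function $H(t)=r^-(t)-\int_0^t\ell$ thus satisfies $R^-\le H+M$ and
\[
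\dot H\le-\tfrac12a\,(H^+)^2\qquad\text{almost everywhere.}
\]
In particular $H$ is non-increasing, and $H(t)\le R(0,y)^-$. If $H(t)>0$, then $1/H$ has derivative at least $a/2$ on $[0,t]$, so $1/H(t)\ge\frac12\int_0^ta$.

It remains to bound this integral from below. The function $u_0*\varrho_n$ takes its values in the compact interval $u_0(\T)$. By \eqref{H0}, there is $\eta>0$ such that $a\ge\eta$ within distance $\eta$ of this interval. Since $|u(s)-u(0)|\le\int_0^s|S|\le(Ms)^{1/2}$, we get $\int_0^ta\ge\eta\min(t,\eta^2/M)$. Hence $H(t)\le C/t+M$.
\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Theorem~\ref{thm:path}\,(i)]
The bounds in this proof may depend on $n$. By \eqref{lower} and its counterpart, $R$ and $S$ are bounded from below. Thus $P+Q-n\ge R-L$ for some $L>0$. Where $R\ge L+1$, this gives
\[
\dot R\le AR^2-A(R-L)^2+\|Z_t\|_{L^\infty}\le2ALR+\|Z_t\|_{L^\infty}.
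\]
So $R$ is bounded, and likewise $S$. Differentiating \eqref{system} in $x$, we see that $(R_x,S_x)$ solves a linear diagonal transport system with bounded coefficients and sources. It is bounded by Gr\"onwall's lemma along characteristics. Since $T$ is arbitrary, $T^*=\infty$. The H\"older bound is in Proposition~\ref{pro:energy}.

Taking $K=K_T(Z^n)$, we see that these bounds on $U=(u,R,S)$ and $U_x$ are uniform when $Z^n$ stays bounded in $C^2([0,T]\times\T)$. If $U,\hat U$ correspond to two such forcings, then
\[
(U-\hat U)_t+B(U)(U-\hat U)_x=O\big(|U-\hat U|+\|Z^n-\hat Z^n\|_{C^1}\big).
\]
Gr\"onwall's lemma along characteristics bounds $\|U-\hat U\|_{L^\infty}$ by a multiple of $\|Z^n-\hat Z^n\|_{C^1}$. For fixed $n$, the regularization is continuous from the uniform norm to the $C^2$ norm on $[0,T]\times\T$. The continuous dependence follows.
\end{proof}

\subsection{\texorpdfstring{$L^{3^-}$}{L3-} estimates}

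\begin{pro}\label{pro:L3}
The approximate solutions satisfy \eqref{pL3}.
\end{pro}

\begin{proof}
It suffices to treat $2<p<3$. Let $h(\xi)=\xi|\xi|^{p-2}/(p-1)$. From \eqref{system} and the identity $(c^{-1/2})_t+(c^{1/2})_x=-2aR\,c^{-1/2}$, we get
\[
\big(c^{-1/2}h(P)\big)_t+\big(c^{1/2}h(P)\big)_x=c^{-1/2}|P|^{p-2}\Big[aR\Big(R-\frac{2P}{p-1}\Big)-aS^2-f-cZ_x\Big].
\]
Since $R=P+Z$, the bracket is at most $-\frac{3-p}{p-1}aP^2+C(|PZ|+Z^2+|Z_x|)$. Integrate over $[0,T]\times\T$. By \eqref{energy}, every term other than the one containing $a|P|^p$ is bounded by $M$. Hence $\iint a|P|^p\le C(p)M$. The same holds for $Q$, and \eqref{pL3} follows.
\end{proof}

\section{Strong compactness and the limit equation}\label{sec:limit}

\subsection{The Jacobian of the flow}

We keep the notations of Section~\ref{sec:onesided}. Along a characteristic, the derivative of $\ln X_y$ is $2a(S-R)$, and that of $\ln c$ is $4aS$. Therefore
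\begin{equation}\label{jac}
X_y(t,y)=\Big(\frac{c(u(t,X(t,y)))}{c(u(0,y))}\Big)^{1/2}\psi(t,y)^2,\qquad\psi(t,y):=\exp\Big(-\int_0^taR\ud s\Big).
\end{equation}
The next lemma says that $R$ can become large only where the flow is strongly compressed, and that a compressed region cannot expand much afterwards.

\begin{lem}\label{lem:jac}
Along the characteristic with label $y$, for $0\le s\le t\le T$,
\[
\psi(t)\,(1+|R(t)|)\le\exp(M)\,(1+|R(0,y)|),\qquad\psi(t)\le\psi(s)\exp\big(M(1+|R(0,y)|)\big).
\]
\end{lem}

\begin{proof}
Let $V=\psi\,(1+|r|)$. By \eqref{riccati}, \eqref{fneg} and $|N|\le CK$, almost everywhere,
\[
\dot V=\psi\big[-aR+\sgn(r)\,(aRN-aS^2-f)\big]\le C(1+K^2+S^2)\,V .
\]
Gr\"onwall's lemma and Proposition~\ref{pro:flux} give the first bound. The second follows from $-aR\le AR^-$ and \eqref{lower}.
\end{proof}

\subsection{Compactness}

We now restore the index $n$. The path $Z\in\cZ$ is fixed. Note that $R^n(0)$ converges in $L^2(\T)$ to $R_0:=v_0-c(u_0)u_0'$.

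\begin{pro}[Strong compactness at each time]\label{pro:compact}
For every $t\in(0,T]$, the sequences $(R^n(t))$ and $(S^n(t))$ are relatively compact in $L^1(\T)$.
\end{pro}

\begin{proof}
From any subsequence we extract one along which $R^n(t)$ is Cauchy in $L^1$. By the H\"older bound, we may assume that $u^n$ converges uniformly on $[0,T]\times\T$.

For $x\in[0,1]$, define $y^n(x)$ by $X^n(t,y^n(x))=x$. Then $\gamma^n(s,x)=X^n(s,y^n(x))$ is the characteristic that ends at $(t,x)$. A bar denotes evaluation along it: for instance $\bar R^n(s,x)=R^n(s,\gamma^n(s,x))$, so that $\bar R^n(t,x)=R^n(t,x)$. Set also $\bar F^n(s,x)=F^n(s,y^n(x))$, and let $N^n(s,x)$ be the integral of Lemma~\ref{lem:young} along $\gamma^n(\cdot,x)$. By \eqref{riccati},
\begin{equation}\label{integral}
\bar R^n(s)=\bar R^n(0)+\int_0^s\bar a^n(\bar R^n)^2-\int_0^s\bar f^n+G^n(s),\qquad G^n(s):=N^n(s)-\int_0^s\bar a^n(\bar S^n)^2 .
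\end{equation}
We know that $|G^n|\le M$.

\medskip
\textbf{Step 1.} (The forcing converges.) Let $\mathbb D$ consist of $t$ and the rational numbers in $[0,t]$. For $s\in\mathbb D$, the functions $\gamma^n(s,\cdot)$ are increasing and uniformly bounded. By Proposition~\ref{pro:flux}, the functions $\bar F^n(s,\cdot)$ have supremum and total variation at most $M$. By Helly's selection theorem and a diagonal extraction, we may assume that both sequences converge at every point of $\mathbb D\times[0,1]$.

Fix $x$. We claim that $G^n(s,x)$ converges for $s=t$ and for all but countably many $s\in[0,t]$. The curves $\gamma^n(\cdot,x)$ are $c_2$-Lipschitz, so they converge uniformly. Hence so do $\bar u^n$, $\bar a^n$, $\bar c^n$ and $\bar Z^n$. For each $k$ and $s$, the finite sums $N^n_k(s)$ of Lemma~\ref{lem:young} converge as $n\to\infty$, and so $N^n(s)$ converges by that lemma. Next, $S^2=Q^2+2ZS-Z^2$ and $\dot u=S$ give
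\begin{equation}\label{stieltjes}
\int_0^s\bar a^n(\bar S^n)^2\ud s'=\int_0^s\frac{\bar a^n}{2\bar c^n}\ud\bar F^n+\int_0^s2\bar a^n\bar Z^n\ud\bar u^n-\int_0^s\bar a^n(\bar Z^n)^2\ud s' .
\end{equation}
The functions $\bar F^n(\cdot,x)$ are monotone and converge on $\mathbb D$, so they converge outside a countable set. Let $s$ be a point of convergence. On the right of \eqref{stieltjes}, the integrands converge uniformly to continuous functions, and the integrators have variation at most $M$. The integrals are therefore approximated, uniformly in $n$, by Riemann--Stieltjes sums with nodes in $\mathbb D\cup\{s\}$. Each such sum converges, which proves the claim.

By dominated convergence, the functions
\[
\delta^{n,m}(x):=|G^n-G^m|(t,x)+\int_0^t\big(|G^n-G^m|+|\bar a^n-\bar a^m|\big)(s,x)\ud s
\]
tend to $0$ in $L^1(0,1)$ as $n,m\to\infty$.

\medskip
\textbf{Step 2.} (Most points lie on good characteristics.) For $L>1$, let
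\[
\Gamma^n=\big\{x\in[0,1]:\ |R^n(0,y^n(x))|\le L,\quad\psi^n(t,y^n(x))\ge1/L\big\}.
\]
By the change of variable $x=X^n(t,y)$, \eqref{jac} and the first bound of Lemma~\ref{lem:jac},
\[
\big|[0,1]\setminus\Gamma^n\big|\le\varepsilon(L):=\frac C{L^2}+\exp(M)\,\sup_m\int_{\{|R^m(0)|>L\}}(1+|R^m(0,y)|)^2\ud y .
\]
Since $R^m(0)$ converges in $L^2$, we have $\varepsilon(L)\to0$ as $L\to\infty$.

Let $C_L$ denote constants that may depend on $L$ and $M$, but not on $n$. Let $x\in\Gamma^n$ and $s\le t$. The second bound of Lemma~\ref{lem:jac} gives $\psi^n(s,y^n(x))\ge1/C_L$. The first then gives
\begin{equation}\label{good}
|\bar R^n(s,x)|\le C_L,\qquad\psi^n(s,y^n(x))\le C_L.
\end{equation}
Thus $\gamma^n_x(s,x)=X^n_y(s,y^n(x))/X^n_y(t,y^n(x))\ge1/C_L$ on $\Gamma^n$, and
\begin{equation}\label{change}
\int_{\Gamma^n}|\theta(\gamma^n(s,x))|\ud x\le C_L\|\theta\|_{L^1(\T)}\qquad\text{for all }\theta\in L^1(\T),\ s\le t.
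\end{equation}

\medskip
\textbf{Step 3.} (Comparison.) For $x\in\Gamma^n\cap\Gamma^m$, subtract the equations \eqref{integral} for $n$ and $m$. By \eqref{good} and Gr\"onwall's lemma,
\[
|R^n-R^m|(t,x)\le C_L\Big(|\bar R^n-\bar R^m|(0,x)+\int_0^t(\bar f^n+\bar f^m)(s,x)\ud s+\delta^{n,m}(x)\Big).
\]
Integrate over $\Gamma^n\cap\Gamma^m$ and let $n,m\to\infty$. The contribution of the third term tends to $0$ by Step~1. That of the second is at most $C_L(1/n+1/m)$, by \eqref{change} and Proposition~\ref{pro:energy}. For any $\theta\in C(\T)$, that of the first is at most
\[
C_L\Big(\|R^n(0)-\theta\|_{L^1}+\|R^m(0)-\theta\|_{L^1}+\int_0^1|\theta(y^n(x))-\theta(y^m(x))|\ud x\Big),
\]
again by \eqref{change}. Since $y^n=\gamma^n(0,\cdot)$ converges pointwise, this tends to $2C_L\|R_0-\theta\|_{L^1}$, which can be made arbitrarily small.

On the complement of $\Gamma^n\cap\Gamma^m$ we use \eqref{energy} and the Cauchy--Schwarz inequality. Altogether,
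\[
\limsup_{n,m\to\infty}\|R^n(t)-R^m(t)\|_{L^1}\le M\,\varepsilon(L)^{1/2}.
\]
The subsequence does not depend on $L$, so we may let $L\to\infty$.
\end{proof}

\subsection{The limit equation}

\begin{proof}[Proof of Theorem~\ref{thm:path}\,(ii)]
We work along a subsequence such that $u^n\to u$ in $\cX$.

\medskip
\textbf{Step 1.} (Convergence of the derivatives.) By \eqref{energy}, $u^n_x(t)\rightharpoonup u_x(t)$ in $L^2$ for every $t$, and $u_x$ is weakly continuous. For $\varphi\in C^1(\T)$, the function $w^n=u^n_t-Z^n$ satisfies
\begin{equation}\label{weakn}
\dual{w^n(t)}{\varphi}=\dual{v_0*\varrho_n}{\varphi}-\int_0^t\dual{c(u^n)u^n_x}{(c(u^n)\varphi)_x}\ud s-\int_0^t\dual{f^n}{\varphi}\ud s .
\end{equation}
Hence $|\dual{w^n(t)-w^n(s)}{\varphi}|\le M\|\varphi\|_{C^1}(|t-s|+1/n)$ for $s,t\le T$. Extract a subsequence such that $w^n(t)$ converges weakly in $L^2$ at rational times. It then converges weakly at all times, to a weakly continuous representative of $u_t-Z$, with $u_t(0)=v_0$. By Proposition~\ref{pro:compact},
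\begin{equation}\label{strong}
(u^n_t,u^n_x)(t)\to(u_t,u_x)(t)\quad\text{in }L^1(\T),\qquad\text{for every }t\ge0.
\end{equation}
By dominated convergence this holds also in $L^1((0,T)\times\T)$, and almost everywhere after a further extraction. The bounds $\cE\le M$, \eqref{pL3} and \eqref{pentropy} now follow from Propositions~\ref{pro:energy}, \ref{pro:L3} and~\ref{pro:lower} and Fatou's lemma.

\medskip
\textbf{Step 2.} (The equation.) The only quadratic term in \eqref{weakn} is $(cc')(u^n)(u^n_x)^2\varphi$. It converges almost everywhere, and it is bounded in $L^{5/4}((0,T)\times\T)$ by Proposition~\ref{pro:L3} with $p=5/2$. So it converges in $L^1$. Since $f^n\to0$ in $L^1$, we obtain \eqref{weak}.

\medskip
\textbf{Step 3.} (Dissipation.) Our estimates do not prevent the energy of $u^n$ from concentrating where $c'(u)=0$, so we use a truncated energy. Let $0<t_1\le t_2\le T$. By \eqref{lower}, for all large $\kappa$ we have $P^n,Q^n\ge-\kappa$ on $[t_1,T]\times\T$, for every $n$. In \eqref{hbalance} take
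\[
h(\xi)=\xi^2-((\xi-\kappa)^+)^2,\qquad h'(\xi)=2\min(\xi,\kappa).
\]
The expression $B_h$ is symmetric in $(P,Q)$, and
\[
B_h=\begin{cases}
0,&P,Q\le\kappa,\\
-2(P-Q)(P-\kappa)(Q+\kappa),&Q\le\kappa\le P,\\
-4\kappa(P-Q)^2,&P,Q\ge\kappa.
\end{cases}
\]
So $B_h\le0$ when $P,Q\ge-\kappa$. In the same range, $h'(P)+h'(Q)\ge0$ whenever $P+Q\ge0$, and in particular wherever $f\ne0$. Therefore
\[
\Big[\int_\T\big(h(P^n)+h(Q^n)\big)\ud x\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\dual{h'(Q^n)-h'(P^n)}{(c(u^n)Z^n)_x}\ud s .
\]
On $[-\kappa,\infty)$ the function $h'$ is bounded and continuous, and $(c(u^n)Z^n)_x\to(c(u)Z)_x$ in $L^1((0,T)\times\T)$. By Step~1 we can let $n\to\infty$. We then let $\kappa\to\infty$ by dominated convergence, using $0\le h(\xi)\le\xi^2$ and $|h'(\xi)|\le2|\xi|$. Since $Q-P=2cu_x$, this gives \eqref{pdissip} for $t_1>0$.

The initial energies converge, so \eqref{energy} passes to the limit and gives $\limsup_{t\downarrow0}\cE(t)\le\cE(0)$. Letting $t_1\downarrow0$, we obtain \eqref{pdissip} for $t_1=0$.

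\medskip
\textbf{Step 4.} (Right-continuity.) By \eqref{pdissip}, $\limsup_{t\downarrow t_0}\cE(t)\le\cE(t_0)$ for every $t_0\ge0$. The pair $(u_t-Z,c(u)u_x)$ is weakly continuous in $L^2$ and has squared norm $\cE/2$. It is therefore strongly right-continuous, and so is $(u_t,u_x)$.
\end{proof}

\section{Existence of weak martingale solutions}\label{sec:mart}

The subsequences in Theorem~\ref{thm:path} depend on the path of the noise, so an arbitrary choice of cluster points need not be adapted. We take instead a limit of the joint laws. The following lemma shows that it is carried by cluster points.

\begin{lem}[Support of the limit law]\label{lem:support}
Let $\Pro$ be a Borel probability measure on a Polish space $\Omega$, and let $U_n\colon\Omega\to\cX$ be Borel maps. Suppose that a subsequence of the laws $\mu_n$ of $(\omega,U_n(\omega))$ converges weakly to $\mu$. Then, for $\mu$-almost every $(\omega,u)$, the point $u$ is a cluster point of $(U_n(\omega))$.
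\end{lem}

\begin{proof}
Fix $m$ and let $d(\omega,u)=\inf_{n\ge m}\operatorname{dist}(u,U_n(\omega))$. It suffices to show that $d=0$ $\mu$-almost everywhere. Let $\delta>0$. By Lusin's theorem, there is a closed set $\Omega_\delta$ with $\Pro(\Omega_\delta)\ge1-\delta$ on which $d(\cdot,u)$ is continuous for every $u$ in a countable dense subset of $\cX$. Since $d$ is $1$-Lipschitz in $u$, it is continuous on $\Omega_\delta\times\cX$. The set $\{(\omega,u)\in\Omega_\delta\times\cX:d(\omega,u)=0\}$ is thus closed. Its $\mu_n$-measure is at least $1-\delta$ for $n\ge m$. By the portmanteau theorem, so is its $\mu$-measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega=C([0,\infty))^{\N}$, with coordinates $\beta=(\beta_k)$ and the product $\Pro$ of Wiener measures.

\medskip
\textbf{Step 1.} (The noise.) By Doob's inequality, the series $Z=\sum_k\sigma_k\beta_k$ converges in $L^2(\Omega;C([0,T];H^1(\T)))$. At almost every $x$, the increments between times $s$ and $t$ of its partial sums, and of their $x$-derivatives, are centred Gaussian variables of variance at most $q_0|t-s|$. Jensen's inequality and Fatou's lemma give
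\[
\E\|Z(t)-Z(s)\|_{W^{1,4}}^8\le Cq_0^4\,|t-s|^4 .
\]
By Kolmogorov's criterion, $Z$ is locally H\"older continuous in $W^{1,4}$ with any exponent below $3/8$. So $Z\in\cZ$ almost surely, and we set $Z=0$ on the exceptional Borel set.

Fernique's theorem \cite[Theorem~2.8.5]{Bogachev} states that if a measurable seminorm is almost surely finite for a centred Gaussian measure, then a small positive multiple of its square is exponentially integrable. We apply it to $K_T$, which is lower semicontinuous on $C([0,T];H^1(\T))$. The number $M$ of Theorem~\ref{thm:path} therefore satisfies
\begin{equation}\label{moments}
\E\,M^p<\infty\qquad\text{for all }p<\infty\text{ and }T>0 .
\end{equation}

\medskip
\textbf{Step 2.} (The stochastic basis.) By Theorem~\ref{thm:path}\,(i), $U_n=u^n[Z]$ is a Borel map from $\Omega$ to $\cX$. Its H\"older norm on each $[0,T]\times\T$ is bounded by a finite random variable that does not depend on $n$. So the laws $\mu_n$ of $(\beta,U_n)$ are tight on $\tilde\Omega=\Omega\times\cX$. By Prokhorov's theorem, a subsequence converges weakly to a probability measure $\tilde\Pro$, whose first marginal is $\Pro$. Let $(\beta,u)$ be the coordinates on $\tilde\Omega$, let $(\tilde{\mathcal F}_t)$ be the usual augmentation of their filtration, and let $\tilde W=\sum_kg_k\beta_k$.

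Let $\Psi_1$ be a bounded continuous function of $(\beta,u)|_{[0,s]}$, and $\Psi_2$ a bounded continuous function of $\beta(s+\cdot)-\beta(s)$. Since $U_n|_{[0,s]}$ is almost surely a function of $\beta|_{[0,s]}$,
\[
\int\Psi_1\Psi_2\ud\mu_n=\int\Psi_1\ud\mu_n\int\Psi_2\ud\mu_n .
\]
This identity passes to the limit. Hence $\tilde W$ is a cylindrical Wiener process for the filtration of $(\beta,u)$ and, by continuity of its paths, for $(\tilde{\mathcal F}_t)$.

By Lemma~\ref{lem:support}, $u$ is $\tilde\Pro$-almost surely a cluster point of $(u^n[Z])$, where $Z=\Phi\tilde W$. So Theorem~\ref{thm:path}\,(ii) applies to almost every path. For smooth $\varphi$, the continuous processes $\dual{u_x}{\varphi}=-\dual u{\varphi_x}$ and $\dual{u_t}{\varphi}$ are adapted, the latter as the left derivative of $\dual u\varphi$. Thus $u$ is predictable in $H^1(\T)$ and $u_t$ is predictable in $L^2(\T)$. Together with \eqref{moments}, Theorem~\ref{thm:path}\,(ii) gives every assertion of Theorem~\ref{thm:main} except \eqref{dissip}.

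\medskip
\textbf{Step 3.} (The energy inequality.) Let $w=u_t-Z$. Since $|\dual{cu_x}{(c\varphi)_x}|\le M\|\varphi\|_{H^1}$ on $[0,T]$, the equation \eqref{weak} extends to $\varphi\in H^1(\T)$. In particular $\dual w{\sigma_k}$ is absolutely continuous in time. Apply the product rule to $\dual w{\sigma_k}\beta_k$ and sum over $k$. The series converge in probability, uniformly on $[0,T]$, by Step~1 and \eqref{Hq}. We obtain, almost surely and for all $t$,
\[
\dual{w(t)}{Z(t)}=-\int_0^t\dual{cu_x}{(cZ)_x}\ud s+\int_0^t\dual w{\Phi\ud\tilde W}.
\]
It\^o's formula also gives
\[
\|Z(t)\|_{L^2}^2=\|q\|_{L^1}\,t+2\int_0^t\dual Z{\Phi\ud\tilde W}.
\]
Insert these two identities and \eqref{pdissip} in
\[
\int_\T\big(u_t^2+c^2u_x^2\big)\ud x=\tfrac12\cE+2\dual wZ+\|Z\|_{L^2}^2 .
\]
The terms containing $(cZ)_x$ cancel. What remains is \eqref{dissip}, almost surely and for all $0\le t_1\le t_2$.
\end{proof}

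\begin{thebibliography}{99}

\bibitem{Balder} E.~J. Balder, New fundamentals of Young measure convergence, in \emph{Calculus of Variations and Optimal Control (Haifa, 1998)}, Chapman \& Hall/CRC, 2000, 24--48.

\bibitem{Bogachev} V.~I. Bogachev, \emph{Gaussian Measures}, Math. Surveys Monogr. 62, Amer. Math. Soc., 1998.

\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang, Unique conservative solutions to a variational wave equation, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 1069--1101.

\bibitem{BH} A.~Bressan and T.~Huang, Representation of dissipative solutions to a nonlinear variational wave equation, \emph{Commun. Math. Sci.} 14 (2016), 31--53.

\bibitem{BZ} A.~Bressan and Y.~Zheng, Conservative solutions to a nonlinear variational wave equation, \emph{Comm. Math. Phys.} 266 (2006), 471--497.

\bibitem{CG} R.~Catellier and M.~Gubinelli, Averaging along irregular curves and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016), 2323--2366.

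\bibitem{GHZ} R.~T. Glassey, J.~K. Hunter and Y.~Zheng, Singularities of a variational wave equation, \emph{J. Differential Equations} 129 (1996), 49--78.

\bibitem{GV} B.~Guelmame and J.~Vovelle, Global dissipative martingale solutions to the variational wave equation with stochastic forcing, \emph{Stoch. Partial Differ. Equ. Anal. Comput.}; arXiv:2403.03034 (numbering as in the arXiv version).

\bibitem{GV2} B.~Guelmame and J.~Vovelle, A Smoluchowski--Kramers approximation for the stochastic variational wave equation, arXiv:2511.13567.

\bibitem{HS} J.~K. Hunter and R.~Saxton, Dynamics of director fields, \emph{SIAM J. Appl. Math.} 51 (1991), 1498--1521.

\bibitem{JM} J.~Jacod and J.~M\'emin, Weak and strong solutions of stochastic differential equations: existence and stability, in \emph{Stochastic Integrals}, Lecture Notes in Math. 851, Springer, 1981, 169--212.

\bibitem{Pang} P.~H.~C. Pang, The viscous variational wave equation with transport noise, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 14 (2026); arXiv:2402.19386.

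\bibitem{Taylor} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Young} L.~C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.

\bibitem{ZZ03} P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation, \emph{Arch. Ration. Mech. Anal.} 166 (2003), 303--319.

\bibitem{ZZ05} P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation with general data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 207--226.

\end{thebibliography}

\end{document}
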